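\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,breaklinks]{hyperref}

\title{On the permutations acting triangularly on Kazhdan--Lusztig bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KL}{\mathbb{K}\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\lambda}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\tr}{\mathsf{t}}
\newcommand{\NW}{\mathsf{NW}}
\newcommand{\NE}{\mathsf{NE}}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\SE}{\mathsf{SE}}
\DeclareMathOperator{\pos}{pos}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
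\newtheorem{Definition}[equation]{Definition}
\newtheorem{Question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}

\begin{document}

\begin{abstract}
For every partition $\la$, we determine the permutations which act on the Kazhdan--Lusztig basis of the Specht module $S^\la$ by a bijection up to lower-order terms. Gossow and Yacobi proved that separable permutations do so, and conjectured that no others do once $\dim S^\la\geq 3$. We prove their conjecture for all non-rectangular shapes. For rectangles it fails, and the correct answer is the set of cyclic shifts of separable permutations. The proof uses the positivity of products of dual canonical basis elements to reduce the problem to shapes with two rows or two columns.\\
\smallskip\noindent
{\bf Keywords.} Specht modules, canonical bases, separable permutations, positivity
\end{abstract}

\maketitle

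\section{Introduction}

\subsection{Set-up}
Let $U$ be a finite-dimensional vector space with a basis $\BB$. We call an operator $w$ on $U$ \emph{triangular} if there are two enumerations $x_1,\dots,x_N$ and $y_1,\dots,y_N$ of $\BB$ such that
\[
w(x_i)=\pm y_i+\sum_{j<i}a_{ji}\,y_j,\qquad a_{ji}\in\ZZ .
\]
In the language of Gossow and Yacobi \cite[Definition 1.2]{GY}, $w$ acts by the bijection $x_i\mapsto y_i$ \emph{up to lower-order terms}. We are concerned with the Specht module $S^\la$ of the symmetric group $S_n$, its Kazhdan--Lusztig basis $\KL_\la$, and the following problem from \cite[Question 1.3]{GY}.

\begin{Question}\label{quest}
Given $\la\vdash n$, which permutations are triangular on $(S^\la,\KL_\la)$?
\end{Question}

The aim of this paper is to answer it for every $\la$.

\subsection{The symmetric group}
Berenstein--Zelevinsky and Stembridge showed that the longest element permutes $\KL_\la$ up to sign, by evacuation \cite{BZ,St}. For rectangular $\la$, Rhoades showed that the long cycle $\gamma=(1,2,\dots,n)$ does the same by the promotion operator $\pr$ \cite[Proposition 3.5]{Rh}. Gossow and Yacobi proved that $\gamma$ is triangular for every shape \cite{GY1}. They then extended this to the set $S_n^\sep$ of \emph{separable} permutations, those avoiding the patterns $2413$ and $3142$.

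\begin{Theorem}[Theorem 1.4 in \cite{GY}]\label{thm:GY}
Every $u\in S_n^\sep$ is triangular on $(S^\la,\KL_\la)$, for every $\la\vdash n$.
\end{Theorem}

The associated bijection $\xi_u$ is an explicit composition of partial evacuations. A related triangularity, with respect to generalised Gelfand--Tsetlin bases, was later found by Haidar and Yacobi \cite{HY}.

In the other direction, Gossow and Yacobi checked that $2413$ is not triangular on $S^{(3,1)}$. They conjectured that when $\dim S^\la\geq3$, only separable permutations are triangular \cite[Conjecture 5.24]{GY}. We know of no subsequent progress on this. Our main result settles it.

\begin{Theorem}\label{thm:main}
Let $\la\vdash n$ have at least two rows and at least two columns, and let $w\in S_n$.
\begin{enumerate}
\item If $\la$ is not a rectangle, then $w$ is triangular on $(S^\la,\KL_\la)$ if and only if $w$ is separable.
\item If $\la$ is a rectangle, then $w$ is triangular on $(S^\la,\KL_\la)$ if and only if $w=\gamma^au$ with $a\in\ZZ$ and $u$ separable. In that case the bijection is $\pr^a\circ\xi_u$.
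\end{enumerate}
\end{Theorem}

The excluded modules are one-dimensional, and every permutation is triangular on them.

\begin{Example}
The permutation $2\,4\,5\cdots n\,1\,3=\gamma\cdot(1\,3\,4\cdots n\,2)$ is not separable, but it is triangular on every rectangular shape. So the conjecture fails for each rectangle to which it applies. By Lemma \ref{lem:cyclic} there are $n\,|S_{n-1}^\sep|$ permutations in part (2). For $\la=(3,3)$ this gives $540$ triangular permutations, of which $394$ are separable.
\end{Example}

\subsection{Other Weyl groups}
Let $W$ be the Weyl group of a simple, simply-laced Lie algebra $\mathfrak g$. An element of $W$ is separable if it is the product $w_{I_1}\cdots w_{I_r}$ of the longest elements along a chain of subdiagrams $I_1\supseteq\dots\supseteq I_r$. Building on \cite{HLLY}, Gossow and Yacobi deduce Theorem \ref{thm:GY} from the perversity of the Rickard complexes $\Theta_w$ of such elements. Their results for general $W$ also have a converse. It is far easier than Theorem \ref{thm:main}, because here we may choose the representation.

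\begin{Theorem}\label{thm:weyl}
For $w\in W$ the following are equivalent:
\begin{enumerate}
\item $w$ is separable;
\item $\Theta_w$ is a perverse equivalence in weight zero, for every categorical representation of $\mathfrak g$;
\item $w$ is triangular on the weight zero dual canonical basis of every tensor product of irreducible representations of $\mathfrak g$.
\end{enumerate}
\end{Theorem}

\subsection{Methodology}
We view $w$ as a pair of linear orders on one set. Each order determines a basis of $S^\la$, and hence a cone in the dual space. If $w$ is triangular, then in every nonzero quotient of the dual space the two cones share a ray, up to sign. We construct quotients in which they do not.

Lusztig's positivity theorem allows us to delete a column of $\la$ together with an arbitrary set of points of the same size. For shapes with two columns the cones are given by cup diagrams, and one may also delete two points which are neighbours in both orders. It remains to show that a non-separable permutation has enough room for these moves to reach an explicit base case. This combinatorial problem occupies the second half of the paper.

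Our description of the two-column cones is a form of the Temperley--Lieb expansion of Rhoades and Skandera \cite{RS}. Cones spanned by Kazhdan--Lusztig bases are studied for a different purpose by Goertzen and Williamson \cite{GW}.

\subsection{Organisation of paper}
Section \ref{sec:background} collects background, and Section \ref{sec:obs} develops the obstruction and its base cases. Section \ref{sec:hooks} treats hooks and proves Theorem \ref{thm:weyl}. In Section \ref{sec:reduction} we show that a triangular permutation is a cyclic shift of a separable one. Section \ref{sec:diamond} excludes the non-separable shifts when $\la$ is not a rectangle.

\section{Permutations, minors and canonical bases}\label{sec:background}

\subsection{Basic objects}
A \emph{biordered set} is a finite set $\Omega$ with two linear orders $<_1,<_2$. Its \emph{pattern} is the permutation taking the position of a point in $<_1$ to its position in $<_2$. Subsets carry the induced orders. We write $\Omega\cup\infty$ for the result of adding a point which is last in both orders.

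A \emph{block} is a nonempty subset which is an interval in both orders, and a \emph{bond} is a block with two points. A biordered set is separable exactly when it is the set of leaves of a rooted binary tree whose subtrees are blocks \cite{BBL}. In particular a separable set with at least two points has a bond.

We call $\Omega$ an \emph{inflation} of $u$ if it is partitioned into \emph{separable} blocks whose relative position is $u$. The inflation is \emph{odd} if all these blocks have odd size. Put
\[
\cP_4=\{2413,\,3142\},\qquad \cP_5=\{24153,\,35142,\,42513,\,31524\}.
\]
Each of these sets is one orbit under reversing the orders. Reversing and exchanging the orders is transitive on the eight pairs consisting of a pattern in $\cP_4$ and one of its points.

Now close up each order into a circle. We call $\Omega$ \emph{cyclically separable} if it is the set of leaves of an unrooted binary tree, each edge of which splits $\Omega$ into intervals of both circles. A \emph{cyclic bond} is a pair of neighbours in both circles. A \emph{pentagram} is a set of five points which can be labelled by $\ZZ/5$ so that, up to reversal, the circles read $0,1,2,3,4$ and $0,2,4,1,3$. The next lemma is essentially known (compare \cite{BT,CA}).

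\begin{Lemma}\label{lem:cyclic}
Let $\Omega$ have pattern $w\in S_n$, and let $o\in\Omega$. The following are equivalent:
\begin{enumerate}
\item $\Omega$ is cyclically separable;
\item cutting both circles at $o$ makes $\Omega\setminus o$ separable;
\item no pentagram contains $o$;
\item $w=\gamma^au$ with $u$ separable.
\end{enumerate}
If they fail, then $o$ lies in a pentagram whose complement consists of at most three intervals of the first circle.
\end{Lemma}

\begin{proof}
Rooting a tree at $o$ gives (1)$\Leftrightarrow$(2). Cutting a pentagram gives precisely the patterns in $\cP_4$, so (2)$\Leftrightarrow$(3). Left multiplication by $\gamma$ rotates the second order, so (4)$\Rightarrow$(1). Conversely, assume (1), rotate $<_2$ until both orders have the same last point, and apply (2) to that point.

For the last statement, cut at $o$. Choose an occurrence $a_1<_1a_2<_1a_3<_1a_4$ of a pattern in $\cP_4$ with $a_1,a_4$ as close as possible in $<_1$, and then with $a_2,a_3$ as far apart as possible. By symmetry the pattern is $2413$. Suppose that $a_1<_1p<_1a_2$. If $p>_2a_4$, then $p$ can replace $a_2$. If $a_3<_2p<_2a_4$, then $p$ can replace $a_1$. If $p<_2a_3$, then $a_1,p,a_2,a_3$ has pattern $3142$. Each case contradicts our choice. So $a_1,a_2$ are neighbours in $<_1$, and by symmetry so are $a_3,a_4$.
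\end{proof}

In particular, $\Omega$ is separable if and only if $\Omega\cup\infty$ is cyclically separable.

\subsection{Prior results}
We write $[c_1,\dots,c_j]$ for the shape with \emph{column} heights $c_1,\dots,c_j$, and $\la^\tr$ for the transpose of $\la$.

Let $\Omega$ be a linearly ordered set of size $n$, and take a matrix of indeterminates with columns indexed by $\Omega$. For $X\subseteq\Omega$, let $\Delta_X$ be the minor on the top $|X|$ rows and the columns $X$, taken in increasing order. For $\la=[c_1,\dots,c_j]\vdash n$, let $V_\la(\Omega)$ be the real span of the products
\[
\Delta_{X_1}\cdots\Delta_{X_j},\qquad \Omega=X_1\sqcup\dots\sqcup X_j,\quad |X_i|=c_i .
\]
This is the zero weight space of the irreducible $\mathfrak{sl}_n$-module of highest weight $\la$, and $S_n$ acts by permuting columns. Let $\BB_\la(\Omega)$ be its dual canonical basis. The space does not depend on the order of $\Omega$, but the basis does. For a basis element $x$ we write $x^*$ for the corresponding dual basis vector.

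A \emph{cup diagram} on $\Omega$ is a set of disjoint, noncrossing pairs (cups) such that no unpaired point lies between the ends of a cup. We use the following known facts.

\begin{enumerate}
\item[(F1)] $V_\la(\Omega)$ is a real form of $S^\la$, and $\BB_\la(\Omega)$ agrees with $\KL_\la=\{C_T\}$ up to signs \cite[Proposition 5.4]{GY}, \cite{Rh,Sk}. If $i$ is a descent of the tableau $T$, then $s_iC_T=-C_T$. Otherwise $s_iC_T^*=C_T^*$ \cite[Chapter 6]{BB}.
\item[(F2)] There is an isomorphism $V_\la^*\otimes\mathrm{sgn}\cong V_{\la^\tr}$ matching the bases up to signs \cite[Corollary 3.2]{KL}, \cite[Chapter 6]{BB}.
\item[(F3)] Let $\mu$ arise from $\la$ by deleting a column of height $|X|$, where $X\subseteq\Omega$. For $b\in\BB_\mu(\Omega\setminus X)$, the product $b\Delta_X$ is a nonnegative combination of $\BB_\la(\Omega)$. If $X$ is an initial interval, then $b\Delta_X\in\BB_\la(\Omega)$.
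\item[(F4)] If $\la$ has two rows, then up to signs $\BB_\la(\Omega)$ consists of the products $\prod_{\text{cups}}\Delta_{ab}\prod_{\text{unpaired}}\Delta_a$, one for each cup diagram with $\la_2$ cups \cite[Theorems 2.5$'$ and 3.1]{FKK}.
\item[(F5)] The reversal of an interval $P$ sends $C_T$ to a signed basis element, plus terms indexed by tableaux $R$ for which $R|_P$ rectifies to a shape strictly dominated by the rectified shape of $T|_P$ \cite[Corollary 5.13]{GY}.
\end{enumerate}

Fact (F3) is a case of Lusztig's theorem that the dual canonical basis of the coordinate ring of the unitriangular group has nonnegative structure constants \cite[Theorem 14.4.13]{Lu1}. It applies because $b$ and $\Delta_X$ are both dual canonical basis elements for the full column set $\Omega$ \cite{Sk,Br}. If $X$ is an initial interval, then $\Delta_X$ restricts to $1$ on that group.

By (F2), a permutation is triangular for $\la$ if and only if it is triangular for $\la^\tr$. In particular, our results do not depend on which of the two usual Kazhdan--Lusztig bases is used.

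\begin{Lemma}\label{lem:interval}
In \emph{(F3)}, if the deleted column is a tallest one and $X$ is any interval, then $b\Delta_X\in\BB_\la(\Omega)$.
\end{Lemma}

\begin{proof}
Let $c=|X|$. We start from the initial interval and move $X$ to the right, one step at a time. Suppose that $b\Delta_X=\pm C_T$, and let $P$ consist of $X$ and the next point. The reversal of $P$ sends $b\Delta_X$, up to sign, to the corresponding product with $X$ shifted.

The tableau $T|_P$ has $c-1$ consecutive descents and $\la$ has $c$ rows, so $T|_P$ rectifies to the shape $[c,1]$. The only smaller shape is $[c+1]$, which cannot occur. By (F5) the shifted product is a signed basis element, and by (F3) the sign is positive.
\end{proof}

\section{Obstructions to triangularity}\label{sec:obs}

\subsection{Definition and properties}
From now on $\Omega$ is a biordered set with pattern $w\in S_n$. The two orders give two bases $\BB_1$ and $\BB_2=w^{-1}\BB_1$ of $V_\la(\Omega)$. Let $\cC_i\subseteq V_\la(\Omega)^*$ be the cone of functionals which are nonnegative on $\BB_i$.

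\begin{Lemma}\label{lem:top}
Suppose that $w$ is triangular on $S^\la$. For every nonzero linear map $\rho$ defined on $V_\la(\Omega)^*$, there are $x\in\BB_1$ and $y\in\BB_2$ with $\rho(x^*)=\pm\rho(y^*)\neq0$.
\end{Lemma}

\begin{proof}
Enumerate $\BB_1=\{x_i\}$ and $\BB_2=\{y_i\}$ so that $x_i\equiv\pm y_i$ modulo the $y_j$ with $j<i$. Then $x_i^*\equiv\pm y_i^*$ modulo the $y_j^*$ with $j>i$. Take the largest $i$ with $\rho(y_i^*)\neq0$.
\end{proof}

\begin{Definition}
The pair $(\la,\Omega)$ is \emph{obstructed} if there is a nonzero linear map $\rho$ on $V_\la(\Omega)^*$ such that $\rho(\cC_1)$ meets $\rho(\cC_2)\cup-\rho(\cC_2)$ only in $0$.
\end{Definition}

Call a surjection $V_\la(\Omega)^*\to V_\mu(K)^*$ \emph{positive} if, for $i=1,2$, it maps $\cC_i$ into $\cC_i$ or into $-\cC_i$. If such a map exists and $(\mu,K)$ is obstructed, then so is $(\la,\Omega)$, by composition.

We say that $\la$ \emph{involves} $\mu$ if $\mu$ consists of some of the columns of $\la$, or of some of the columns of $\la^\tr$.

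\begin{Proposition}\label{prop:delete}
If $\la$ involves $\mu$, and $(\mu,K)$ is obstructed for some $K\subseteq\Omega$, then $w$ is not triangular on $S^\la$.
\end{Proposition}

\begin{proof}
After transposing $\la$ we may assume that $\mu$ consists of columns of $\la$. Choose a product $f$ of minors on $\Omega\setminus K$ whose sizes are the remaining heights. Changing the order changes $f$ at most by a sign. Multiplication by $f$ embeds $V_\mu(K)$ in $V_\la(\Omega)$, and its transpose is positive by (F3). Now apply Lemma \ref{lem:top}.
\end{proof}

\subsection{Shapes with two rows}

\begin{Lemma}\label{lem:rows}
The pairs $([2,1,1],K)$ and $([2,2,1],K)$ are obstructed if $K$ is not separable. The pair $([2,2,2],K)$ is obstructed if $K$ is not cyclically separable.
\end{Lemma}

\begin{proof}
In each case we show that any $\phi\in\cC_1\cap\pm\cC_2$ vanishes. By (F3), $\phi$ has constant weak sign on the products of minors formed with respect to either order.

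For $[2,1,1]$, specialise the column $a$ to $(1,z_a)$. The products of minors become the differences $z_b-z_a$. So $\phi$ is a function on $K$, modulo constants, which is weakly monotone in both orders. For a pattern in $\cP_4$ such a function is constant.

For $[2,2,2]$, write $K=\ZZ/5\sqcup\{o\}$, where $\ZZ/5$ is a pentagram. Fix $v\in\ZZ/5$, and consider the three products of minors having the factor $\Delta_{vo}$. They correspond to the three ways of pairing $v+1,\dots,v+4$. By the Pl\"ucker relation, the value of $|\phi|$ on a pairing which crosses in one of the orders is the sum of its values on the other two. The crossing pairings for the two orders are different, so $\phi$ vanishes on the third product,
\[
\Delta_{vo}\,\Delta_{v-1,v+1}\,\Delta_{v-2,v+2}.
\]
Specialise the column $o$ to $(0,1)$ and the others as before. Up to sign this product becomes $q_v=(z_{v+1}-z_{v-1})(z_{v+2}-z_{v-2})$. The coefficient of $z_jz_{j+1}$ in $\sum a_vq_v$ is $a_{j-1}+a_{j+2}$. As $5$ is odd, the $q_v$ are linearly independent. The module has dimension $5$, so $\phi=0$.

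For $[2,2,1]$, specialising the column $\infty$ to $(0,1)$ maps $V_{[2,2,2]}(K\cup\infty)$ onto $V_{[2,2,1]}(K)$, and sends $\Delta_{a\infty}$ to $\Delta_a$. The preceding argument applies to the pullback of $\phi$.
\end{proof}

\subsection{Shapes with two columns}
Let $c\geq d\geq1$ and $|K|=c+d$. Fix an order on $K$, and write $\pos(Y)$ for the sum of the positions of the points of $Y$. We identify $\phi\in V_{[c,d]}(K)^*$ with the polynomial
\[
\sum_{|Y|=d}(-1)^{\pos(Y)}\,\phi(\Delta_{K\setminus Y}\Delta_Y)\prod_{a\in Y}z_a .
\]
Up to a constant, $(-1)^{\pos(Y)}$ is the sign of the shuffle $(K\setminus Y,Y)$. Hence changing the order changes this identification only by a global sign, which does not affect obstructions. Each cup has one end in an even position and one in an odd position. For a cup diagram $M$ we set
\[
g_M=\prod_{\text{cups of }M}(z_{\text{even end}}-z_{\text{odd end}}).
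\]

\begin{Lemma}\label{lem:cone}
The cone attached to the chosen order is generated by the $g_M$, where $M$ runs over the cup diagrams with $d$ cups.
\end{Lemma}

\begin{proof}
By (F2) and (F4), the dual basis is indexed by these diagrams, and the vector indexed by $M$ is fixed by the transpositions of its cups. These generate a Young subgroup of type $(2^d,1^{c-d})$, whose fixed space is a line by Young's rule.

We can write down a functional on this line. Evaluate at the matrix in which both ends of the $j$-th cup are the $j$-th unit vector, and the unpaired points are the unit vectors numbered $d+1,\dots,c$. Then $\Delta_{K\setminus Y}\Delta_Y$ takes the value $\pm1$ if $Y$ contains one end of each cup, and $0$ otherwise. The sign is independent of $Y$, since each cup encloses an even number of points. So this functional is $\pm g_M$. By (F3), the dual basis vector is a positive multiple of $g_M$.
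\end{proof}

We record three consequences. For the third, colour each point by the parity of the sum of its two positions.
\begin{enumerate}
\item[(C1)] When $c=d$, rotating an order changes its cone at most by a sign. So whether $([c,c],K)$ is obstructed depends only on the two circles.
\item[(C2)] The map $\partial/\partial z_\infty$ identifies the cones for $([c,c],K\cup\infty)$ with those for $([c,c-1],K)$. So one pair is obstructed if and only if the other is.
\item[(C3)] Let $g\in\cC_1\cap\pm\cC_2$, and expand $g$ in the $g_M$ for either order. No monomials cancel, since the sign of $\prod_{a\in Y}z_a$ is determined by $\pos(Y)$. Comparing these signs for the two orders shows that every cup of every $M$ which occurs is monochromatic.
\end{enumerate}

\begin{Lemma}\label{lem:bond}
Let $d\geq2$ and let $\{p,q\}$ be a bond of $K$, or a cyclic bond if $c=d$. If $([c-1,d-1],K\setminus\{p,q\})$ is obstructed, then so is $([c,d],K)$.
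\end{Lemma}

\begin{proof}
By (C1) we may assume that $\{p,q\}$ is a bond. Apply $\partial/\partial z_p-\partial/\partial z_q$, and then set $z_p=z_q=0$. We claim that this map is positive.

Fix one order. Up to a global sign we may suppose that $p$ is even and $q$ is odd. Deleting them does not change the parities of the other points. If both are unpaired in $M$, then $g_M\mapsto0$. Otherwise the factors of $g_M$ which contain $z_p$ or $z_q$ transform in one of the following ways:
\[
z_p-z_q\mapsto2,\qquad (z_p-z_a)(z_b-z_q)\mapsto z_b-z_a,\qquad z_p-z_a\mapsto1,\qquad z_b-z_q\mapsto1 .
\]
In each case we get a positive multiple of $g_{M'}$, where $M'$ is the cup diagram obtained by joining $p$ to $q$. Every $M'$ arises from the first case, so the map is surjective.
\end{proof}

\begin{Lemma}\label{lem:base}
The following pairs are obstructed:
\begin{enumerate}
\item $([c,1],K)$, if $K$ is an odd inflation of a pattern in $\cP_4\cup\cP_5$;
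\item $([e+2,2],K)$, if $e$ is odd and $K$ is an inflation of a pattern in $\cP_4$ with three blocks of size $1$ and one of size $e+1$;
\item $([3,3],K)$, if $K$ is not cyclically separable, and $([3,2],K)$, if $K$ is not separable.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Since the blocks are odd, identifying the variables within each block is a positive map. So we may assume that $K$ has pattern $2413$ or $24153$. Name the points by their values. The only monochromatic pair of $<_1$-neighbours is $\{4,1\}$. The only one for $<_2$ is $\{2,3\}$, respectively $\{3,4\}$. By (C3), $\cC_1\cap\pm\cC_2=0$.

(2) By symmetry the orders are $a,B,p,q$ and $B,q,a,p$, where $|B|=e+1$ is even. Let $\rho$ set the variables of $B$ to zero. In each order exactly three diagrams have no cup inside $B$. Put $X=z_az_p$, $Y=z_az_q$ and $Z=z_pz_q$. Up to a global sign, their images are
\[
X,\quad X-Y,\quad Z\qquad\text{and}\qquad Y,\quad Y-Z,\quad X-Z .
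\]
If a nonnegative combination of the first triple equals one of the second, then comparing the coefficients of $Y$, then $Z$, then $X$ shows that both vanish. If their sum is zero, compare the coefficients of $X$, then $Y$, then $Z$.

(3) By (C2) it suffices to treat $[3,3]$. Suppose first that $K$ has a cyclic bond $\{p,q\}$, and rotate it to the end of both orders. The other four points are not separable. The map $\partial^2/\partial z_p\partial z_q$ sends each $g_M$ to $0$ or to $-g_{M'}$, where $M'$ is the remaining cup. It is therefore a positive map onto $V_{[3,1]}(K\setminus\{p,q\})^*$, and (1) applies.

Now suppose that the two hexagons have no common side, and that $0\neq g\in\cC_1\cap\pm\cC_2$. By (C3) the colour classes have even size. If there were only one colour, the hexagons would be edge-disjoint subgraphs of the same $K_{3,3}$, which has only nine edges. So one colour class is a pair, and it is a cup of every diagram which occurs.

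This pair is a long diagonal of one of the hexagons. In that order only one diagram $M$ contains it, so $g$ is a multiple of $g_M$. Any diagram occurring for the other order has its eight monomials among those of $g_M$, so it is the same matching. But in each hexagon at least two of the three cups are sides. This gives a common side, a contradiction.
\end{proof}

We call $\la$ \emph{elementary} if it involves one of $[2,1,1]$, $[2,2,1]$, $[3,1]$ and $[3,2]$. Taking $K$ to contain a pattern from $\cP_4$ in Proposition \ref{prop:delete}, we obtain:

\begin{Corollary}\label{cor:elem}
If $\la$ is elementary and $w$ is triangular on $S^\la$, then $w$ is separable.
\end{Corollary}

\section{The reflection representation and hooks}\label{sec:hooks}

\begin{Proposition}\label{prop:refl}
Let $W$ be a Weyl group with diagram $I$. If $w\in W$ is triangular on the basis of simple roots of the reflection representation, then $w$ is separable.
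\end{Proposition}

\begin{proof}
The last vectors of the two dual enumerations give fundamental coweights with $w\varpi_i=\pm\varpi_j$. The element $-w_I$ permutes the simple roots. So after replacing $w$ by $w_Iw$ if necessary, $w$ is still triangular and the sign is positive. Each orbit contains one dominant coweight, so $i=j$ and $w\in W_{I\setminus i}$. Moreover $w$ is triangular on the span of the other simple roots. The result follows by induction on $|I|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are in \cite[Theorem 1.7, Lemma 3.4 and Section 6]{GY}. In weight zero, the canonical basis of the adjoint representation consists of the simple coroots up to sign \cite{Lu2}. Triangularity passes to dual bases, so (3)$\Rightarrow$(1) by Proposition \ref{prop:refl}.
\end{proof}

\begin{Corollary}\label{cor:hook}
If $1\leq k\leq n-2$ and $w$ is triangular on $S^{(n-k,1^k)}$, then $w$ is separable.
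\end{Corollary}

\begin{proof}
The module is $\bigwedge^kE$, where $E$ is the complex reflection representation. A vector is negated by $s_i$ exactly when it is divisible by the root $\alpha_i$. Hook tableaux correspond to their $k$-element descent sets, so by (F1) the basis consists of multiples of the wedges of simple roots.

Let $H\subseteq\mathrm{GL}(E)$ be the torus which is diagonal in the simple roots. By triangularity, the connected group generated by $H$ and $w^{-1}Hw$ preserves a complete flag in $\bigwedge^kE$. The kernel of $\mathrm{GL}(E)\to\mathrm{GL}(\bigwedge^kE)$ is central, so this group is solvable. By the Lie--Kolchin theorem it preserves a complete flag in $E$. That flag is a coordinate flag for both $\{\alpha_i\}$ and $\{w^{-1}\alpha_i\}$. Since the matrix of $w$ is integral and unimodular, $w$ is triangular on $E$. Apply Proposition \ref{prop:refl}.
\end{proof}

\section{Reduction to cyclically separable permutations}\label{sec:reduction}

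To apply Lemma \ref{lem:bond} we have to create bonds, which we do by discarding the points between two nearby points. The estimate we need is in the spirit of the bound on the breadth of a permutation in \cite{BHT}, but here a pentagram must survive.

\subsection{Creating bonds}

\begin{Lemma}\label{lem:window}
Let $J$ be a pentagram in a biordered set $\Omega$ of size $N$. Suppose that $\Omega\setminus J$ contains $u+5$ consecutive points of the first circle, where $u\geq1$. Then there are $J\subseteq\Omega'\subset\Omega$ and $p,q\in\Omega\setminus\Omega'$ such that $\{p,q\}$ is a cyclic bond of $\Omega'\cup\{p,q\}$ and
\[
|\Omega\setminus\Omega'|<5+\frac u2+\frac{N-10}{u}.
\]
\end{Lemma}

\begin{proof}
Number the given points $1,\dots,u+5$ along the first circle. The set $J$ cuts the second circle into five intervals. So we can choose $u$ pairs $p<q$ of numbered points, each lying in one such interval with no numbered point between them there. These pairs form a disjoint union of paths.

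Each number lies in at most two pairs, so the smaller members sum to at least $1+1+2+2+\cdots\geq u(u+2)/4$. With the symmetric bound for the larger members, this gives
\[
\sum(q-p)\leq u(u+6)-\frac{u(u+2)}2=u\Big(5+\frac u2\Big).
\]
Equality would force every number which is used to lie in two pairs. This is impossible for paths, so the inequality is strict.

For a given pair, form $\Omega'$ by removing the $q-p+1$ points $p,\dots,q$, and also the points between $p$ and $q$ in their interval of the second circle. The latter points are not numbered, do not lie in $J$, and are different for different pairs. So there are at most $N-10-u$ of them in all. Averaging over the $u$ pairs gives the bound.
\end{proof}

\begin{Lemma}\label{lem:twelve}
Let $J$ be a pentagram in a biordered set of size $12$. Then $J$ lies in an $8$-element subset $K$ having a cyclic bond whose complement in $K$ contains a pentagram.
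\end{Lemma}

\begin{proof}
Suppose not. Call the seven points outside $J$ \emph{free}. The set $J$ cuts the first circle into five \emph{strips} and the second into five \emph{bands}, and a strip and a band determine a \emph{cell}. By Lemma \ref{lem:window} with $u=2$, the free points do not all lie in one strip. By symmetry they do not all lie in one band.

The \emph{class} of $j\in J$ consists of the four cells touching $j$, and the cell opposite to $j$ in both circles. The five classes partition the $25$ cells, and each strip meets three classes. Relative to $J\setminus j$, the class of $j$ becomes two cells which share neither a strip nor a band. Any point in them forms a pentagram with $J\setminus j$.

Let $x,y$ be free points in the class of $j$. Then two of $j,x,y$ form a cyclic bond of $J\cup\{x,y\}$, and its complement is a pentagram. Let $Z(x,y)$ be the cell of a free point of this bond. By our assumption every further point separates the bond. Hence:
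\begin{equation}\label{eq:cross}
\text{each free point other than $x,y$ lies in the strip or the band of $Z(x,y)$.}
\end{equation}

Suppose that the class of $j$ has three free points $x,y,z$. No two of $j,x,y,z$ form a cyclic bond of $J\cup\{x,y,z\}$. So all four lie in one cell of $J\setminus j$, where they form a pattern in $\cP_4$. By symmetry $j,x,y,z$, in this order, have pattern $2413$. Then $x,y,z$ lie in one strip. The bonds $\{x,z\}$ and $\{j,y\}$ show that $Z(x,z)$ and $Z(y,z)$ are different cells of this strip. By \eqref{eq:cross} the strip contains all the free points, a contradiction.

So each class has at most two free points, and there are two classes with exactly two. Their cells $Z,Z'$ are distinct, and by \eqref{eq:cross} they share a strip or a band, say a strip $G$. The three remaining free points then lie in $G$, so $G$ has at least five free points. As $G$ meets only three classes, two classes have two free points each in $G$. Applying \eqref{eq:cross} to these puts all seven free points in $G$, again a contradiction.
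\end{proof}

Put $N_3=6$, $N_4=12$, $N_5=24$, and $N_c=c^2$ for $c\geq6$.

\begin{Proposition}\label{prop:square}
Let $c\geq3$ and suppose that $\Omega$ is not cyclically separable. If $|\Omega|\geq N_c$, then every $o\in\Omega$ lies in a subset $K$ for which $([c,c],K)$ is obstructed.
\end{Proposition}

\begin{proof}
Keeping a pentagram through $o$, we may assume that $|\Omega|=N_c$. Choose a pentagram $J\ni o$ as in the last statement of Lemma \ref{lem:cyclic}. The case $c=3$ is Lemma \ref{lem:base}(3), and the case $c=4$ then follows from Lemmas \ref{lem:twelve} and \ref{lem:bond}.

For $c\geq5$ we use induction. Take $u=2$ if $c=5$, $u=6$ if $c=6$, and $u=c+1$ if $c\geq7$. Then $u+5\leq\lceil(N_c-5)/3\rceil$, so Lemma \ref{lem:window} applies. It removes at most $12$ points when $c=5,6$. When $c\geq7$ it removes fewer than
\[
\frac{3c+9}{2}-\frac9{c+1}\leq2c
\]
points. In every case $|\Omega'|\geq N_{c-1}$. Apply the inductive hypothesis to $\Omega'$, add $p$ and $q$, and use Lemma \ref{lem:bond}.
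\end{proof}

\subsection{Choosing two columns}

\begin{Proposition}\label{prop:cyclic}
If $\la$ is not a hook and $w$ is triangular on $S^\la$, then $\Omega$ is cyclically separable.
\end{Proposition}

\begin{proof}
Suppose that $\Omega$ is not cyclically separable, so that $n\geq5$. Then $\la$ is not elementary and does not involve $[2,2,2]$. By Propositions \ref{prop:square} and \ref{prop:delete}, it does not involve $[c,c]$ with $c\geq3$ and $n\geq N_c$. Nor does it involve $[c,c-1]$ with $c\geq3$ and $n+1\geq N_c$, as we see by taking $o=\infty$ in $\Omega\cup\infty$ and using (C2). We show that no shape is left. Let $h$ be the side of the Durfee square of $\la$.

Suppose that $h\geq3$. After transposing we have $\la_h\geq\la_h^\tr$.
\begin{itemize}
\item If $\la_h\geq h+2$, then columns $h+1$ and $h+2$ form $[h,h]$.
\item If $\la_h=h+1$, then columns $h$ and $h+1$ form $[h,h]$ or $[h+1,h]$. In the latter case $n+1\geq(h+1)^2$.
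\item If $\la_h=h$, then either columns $h-1$ and $h$ form $[h,h]$, or rows $h$ and $h+1$ have lengths $h$ and $h-1$.
\end{itemize}
Since $n\geq h^2$ and $N_c\leq c^2$, all of these are excluded.

Suppose that $h=2$. The column heights and row lengths of $\la$ have the form
\[
(a+b+2,\ a+2,\ 2^p,\ 1^q)\qquad\text{and}\qquad(p+q+2,\ p+2,\ 2^a,\ 1^b),
\]
and we may assume that $a\leq p$. As $\la$ does not involve $[2,2,2]$, we have $p\leq2$.
\begin{itemize}
\item If $p=2$, then avoiding $[2,2,1]$, $[2,2,2]$ and $[3,2]$ forces $q=0$ and $a=2$. So $\la$ involves $[4,4]$ and $n\geq12$.
\item If $p=1$, then avoiding $[3,2]$ and $[3,1]$ forces $a=b=0$. So $\la$ involves $[2,2,2]$.
\item If $p=0$, then avoiding $[3,2]$ and $[2,1,1]$ forces $q=b=0$. So $n=4$.
\end{itemize}
Each case is a contradiction.
\end{proof}

\section{Cyclically separable permutations}\label{sec:diamond}

Until Section \ref{sec:proof} we assume that $\Omega$ is cyclically separable but not separable, and that $\la$ is not a rectangle, not a hook and not elementary. We will show that $w$ is not triangular on $S^\la$.

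\subsection{Finding odd inflations}
Let $x$ and $y$ be the first points of $<_1$ and $<_2$. They are distinct, since otherwise $\Omega$ would be separable by Lemma \ref{lem:cyclic}. Take a tree witnessing cyclic separability, and follow the path from $x$ to $y$. Let $B_1=\{x\}$ and $B_\ell=\{y\}$, and let $B_2,\dots,B_{\ell-1}$ be the leaf sets of the successive subtrees hanging off this path.

The $B_i$ are separable blocks. Each $B_i\cup\dots\cup B_\ell$ is an interval of $<_1$, and each $B_1\cup\dots\cup B_i$ is an interval of $<_2$. So we can label the blocks by $\NW,\NE,\SW,\SE$ in such a way that, for $i<j$,
\[
B_i<_1B_j\iff B_i\text{ is western},\qquad B_i<_2B_j\iff B_j\text{ is northern}.
\]
Any subsequence of the blocks, which we call a \emph{selection}, is described by the same rule. The following operations on a labelled sequence do not change the two orders:
\begin{itemize}
\item merging consecutive blocks with equal labels, which gives a separable block;
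\item interchanging consecutive blocks with opposite labels;
\item changing the north--south letter of the first block, or the east--west letter of the last.
\end{itemize}

Call the labels $\NW,\SE$ \emph{rising} and the labels $\SW,\NE$ \emph{falling}. We now fix a labelled sequence for $\Omega$ with $\ell$ minimal. As $\Omega$ is not separable, $\ell\geq4$ and both kinds of label occur. By minimality we can arrange that the first two labels are opposite, and that the last two are opposite.

A \emph{full run} is a sequence of blocks of one kind in which both labels of that kind occur. The sequence $\NW,\SE,\SW,\NE$ has pattern $3142$, and $\NW,\SE,\SW,\NW,\SE$ has pattern $42513$. By the operations above and by symmetry, we obtain:
\begin{enumerate}
\item[(S4)] A full run followed by a full run of the other kind is an inflation of a pattern in $\cP_4$.
\item[(S5)] Two full runs of one kind, separated by a nonempty run of a single label of the other kind, form an inflation of a pattern in $\cP_5$.
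\end{enumerate}
In both cases the blocks of the inflation are obtained by merging equal labels within each run.

\begin{Lemma}\label{lem:odd}
Let $m\geq4$ and $n\geq3m-6$. If $\Omega$ is not an inflation of a pattern in $\cP_4$, then it has an $m$-element subset which is an odd inflation of a pattern in $\cP_4\cup\cP_5$.
\end{Lemma}

\begin{proof}
Suppose not. Write $m=2p+4$ or $m=2p+5$, so that $n\geq6p+6$ or $n\geq6p+9$ respectively. We use selections of type (S4) when $m$ is even, and of type (S5) when $m$ is odd. If such an inflation has block sizes $n_i$, then $\sum\lfloor(n_i-1)/2\rfloor\leq p-1$. Consequently $p\geq1$ as soon as one exists, and
\begin{equation}\label{eq:cap}
\text{any $h$ blocks of such an inflation contain at most $2p+2h-2$ points.}
\end{equation}
Reversing $<_1$ if necessary, we assume that $B_1,B_2$ are rising.

\emph{Case 1: the last two blocks are falling.} Let $m$ be even. Selecting all rising blocks and the last two blocks, we see from \eqref{eq:cap} that there are at most $2p+2$ rising points. Selecting the first two blocks and all falling blocks gives the same bound for the falling points. So $n\leq4p+4$, a contradiction.

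Let $m$ be odd. Let $B_i$ be the first falling block and $B_j$ the last rising block. Then $i<j$, since otherwise $\Omega$ itself is of type (S4). Select all rising blocks, the block $B_i$, and whichever of the last two blocks differs from $B_j$ in its north--south letter. This last block can be relabelled to be opposite to $B_j$, so the selection is of type (S5). Its two full runs contain all the rising points and at least one more point. So there are at most $2p+5$ rising points.

Similarly, select all falling blocks, the block $B_j$, and whichever of the first two blocks differs from $B_i$ in its east--west letter. This shows that there are at most $2p+5$ falling points. So $n\leq4p+10<6p+9$, a contradiction.

\emph{Case 2: the last two blocks are rising.} Fix a falling block $B_j$. Reversing both orders if necessary, its label is $\SW$.

Let $m$ be odd. Selecting $B_j$ and all rising blocks, we find at most $2p+6$ rising points. Selecting the first two blocks, the last two, and all blocks with a given falling label, we find at most $2p$ points with that label. So $n\leq6p+6$, a contradiction.

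Let $m$ be even. Consider three selections:
\begin{itemize}
\item the rising blocks before $B_j$, then $B_j$, then all northern blocks after $B_j$;
\item all eastern blocks before $B_j$, then $B_j$, then the rising blocks after $B_j$;
\item the first two blocks, all $\SW$ blocks, and the northern one of the last two blocks.
\end{itemize}
A final run of northern blocks, or an initial run of eastern blocks, can be merged into one block labelled $\NE$. So all three selections are of type (S4). By the first, the $\NW$ points before $B_j$ and the northern points after it number at most $2p+2$. By the second, the eastern points before $B_j$ and the $\SE$ points after it number at most $2p+2$. By the third, there are at most $2p$ points labelled $\SW$. This accounts for every point, so $n\leq6p+4$, a contradiction.
\end{proof}

\subsection{The general case}
When $\la$ has exactly two column heights we use the following notation: it has $r$ columns of height $d+e$ and $k$ columns of height $d$. Thus
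\[
n=dr+er+dk,
\]
and transposition exchanges $(d,e)$ with $(r,k)$.

\begin{Lemma}\label{lem:shape}
The shape $\la$ involves some $[c,d]$ with $c>d$ such that $m=c+d$ satisfies $m\geq4$ and $n\geq3m-6$.
\end{Lemma}

\begin{proof}
Suppose that there are two heights. We may assume that $r\geq d$, and then $r\geq2$ since $\la$ is not a hook. The shapes $[d+e,d]$ and $[r+k,r]$ have sizes $m_1=2d+e$ and $m_2=2r+k$. Since $\la$ is not elementary, $m_1\geq4$ and $r+k\geq4$. Therefore
\[
n-(2m_1+m_2-6)=(d-1)(r+k-4)+(r-2)(e-1)\geq0,
\]
and the smaller of the two shapes will do.

Suppose that there are at least three heights. Take a corner of $\la$ other than the first and the last, say in row $c$ and column $r$. After transposing we have $c\leq r$. If $c\geq3$, let $d<c$ be another height. Then $n\geq c^2+d+1\geq3(c+d)-6$.

If $c=2$, then the heights $2$ and $1$ occur once each, since $\la$ is not elementary. If there are $j$ other columns, then the first three rows have lengths $j+2$, $j+1$ and $j$. As $\la$ does not involve $[3,2]$, we get $j\geq3$. Take the shortest of these $j$ columns and the column of height $1$.
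\end{proof}

\begin{Proposition}\label{prop:general}
If $\Omega$ is not an inflation of a pattern in $\cP_4$, then $w$ is not triangular on $S^\la$.
\end{Proposition}

\begin{proof}
Take $[c,d]$ from Lemma \ref{lem:shape}, and an odd inflation $K$ of size $c+d$ from Lemma \ref{lem:odd}. Deleting a bond inside a block of $K$ leaves an odd inflation of the same pattern. If $c-d\geq2$, we delete $d-1$ bonds and apply Lemma \ref{lem:base}(1). If $c-d=1$, we delete $d-2$ bonds and apply Lemma \ref{lem:base}(3). By Lemma \ref{lem:bond}, $([c,d],K)$ is obstructed. Now use Proposition \ref{prop:delete}.
\end{proof}

\subsection{Inflations with four blocks}

\begin{Proposition}\label{prop:four}
If $\Omega$ is an inflation of a pattern in $\cP_4$, then $w$ is not triangular on $S^\la$.
\end{Proposition}

\begin{proof}
We first claim that the result holds if $\la$ involves a shape $[c,d]$ with $e=c-d>0$ and $c+d\leq n-3$, such that
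\begin{equation}\label{eq:either}
\text{$e$ is even,}\qquad\text{or}\qquad\text{$d\geq2$ and some block has more than $e$ points.}
\end{equation}
Prescribing the parities of the four blocks costs at most four points. So if $e$ is even, there is a subset $K$ of size $c+d$ meeting each block in an odd number of points, and we conclude as in Proposition \ref{prop:general}. If $e$ is odd, there is a subset $K$ of size $c+d$ meeting the large block in an even number of points, at least $e+1$, and the other blocks in odd numbers of points. Deleting $d-2$ bonds leads to Lemma \ref{lem:base}(2). This proves the claim.

Suppose that $\la$ has at least three heights. Two of them, $c>d$, have the same parity. If $c+d>n-3$, then either $\la$ has just three columns, or $\la=[c,d,1,1]$ with $d\geq2$. Looking at rows, $\la$ then involves $[3,2]$ or $[2,1,1]$, which is excluded. So the claim applies.

Suppose that $\la$ has two heights, and that $d,r\geq2$. After transposing we have $e\leq k$. Then $n\geq4e+4$, so some block has more than $e$ points, and the claim applies to $[d+e,d]$.

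Up to transposition, the remaining case is $d=1$ and $r\geq2$. Put $c=e+1$, so that $n=rc+k$. Since $\la$ is not elementary, $c\geq4$. The shape $[r+k,r]$ omits $(c-2)r\geq4$ boxes, so we may assume that \eqref{eq:either} fails for it. Then every block has at most $k$ points. From $4k\geq n\geq k+8$ we see that $k\geq3$, and that every block has at least two points if $k=3$. In this case we use Lemma \ref{lem:top} directly.

Exchanging or reversing the orders preserves triangularity. So we may name the blocks so that
\[
A<_1B<_1C<_1D,\qquad C<_2A<_2D<_2B,\qquad |B|+|C|\geq3 .
\]
In the order $<_1$, mark the first point, the last point, and three consecutive points of $B\cup C$ which meet both $B$ and $C$. The unmarked points form two intervals, of total size $rc+k-5$. These contain $r-1$ disjoint intervals $X_1,\dots,X_{r-1}$ of size $c$, unless $k=3$ and both sizes are congruent to $-1$ modulo $c$. In that event $|B|,|C|\geq2$, and we shift the marked triple by one place.

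Let $\Omega_0$ be the complement of the $X_i$. It has $c+k\geq c+3$ points, including the marked ones. So we can choose $K\subseteq\Omega_0$ of size $c+1$ which meets $B$ and $C$, and which meets each of $A$ and $D$ in an odd number of points. Let $\mu$ be the hook $[c,1,\dots,1]$ of size $c+k$, and consider the embeddings
\[
V_{[c,1]}(K)\longrightarrow V_\mu(\Omega_0)\longrightarrow V_\la(\Omega)
\]
given by multiplication by $\prod_{a\in\Omega_0\setminus K}\Delta_a$ and by $\prod_i\Delta_{X_i}$. Let $\rho$ be the transpose of their composite, followed by identifying the variables within each of $A,B,C,D$. Then $\rho\neq0$.

Let $x\in\BB_1$. By Lemma \ref{lem:interval}, $x^*$ restricts on $V_\mu(\Omega_0)$ to zero or to a single dual basis vector $\pm C_T^*$. The $c-1$ descents of the hook tableau $T$ cut $\Omega_0$ into $c$ intervals of $<_1$, and by (F1) $C_T^*$ is symmetric in each of them. So $C_T^*$ kills a product with the factor $\Delta_{K\setminus a}$ unless $K\setminus a$ meets each interval once. Its restriction to $V_{[c,1]}(K)$ is therefore a multiple of $z_a-z_b$, where $a,b$ are $<_1$-neighbours in $K$. Hence $\rho(x^*)$ is a multiple of one of
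\begin{equation}\label{eq:roots}
z_A-z_B,\qquad z_B-z_C,\qquad z_C-z_D .
\end{equation}

On the other hand, $|K\cap A|$ and $|K\cap D|$ are odd. By (F3) and Lemma \ref{lem:cone}, $\rho(\cC_2)$ lies, up to a global sign, in the cone generated by the independent forms
\[
\beta_1=z_A-z_C,\qquad\beta_2=z_A-z_D,\qquad\beta_3=z_B-z_D .
\]
The forms \eqref{eq:roots} are $\beta_2-\beta_3$, $\beta_1-\beta_2+\beta_3$ and $\beta_2-\beta_1$, and each has coefficients of both signs. By Lemma \ref{lem:top}, $w$ is not triangular.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Separable permutations are triangular by Theorem \ref{thm:GY}. If $\la$ is a rectangle, then $\gamma$ acts on the basis by $\pm\pr$ \cite[Proposition 3.5]{Rh}. So for separable $u$, the permutation $\gamma^au$ is triangular with bijection $\pr^a\circ\xi_u$.

Conversely, let $w$ be triangular. If $\la$ is a hook or is elementary, then $w$ is separable by Corollaries \ref{cor:hook} and \ref{cor:elem}. Otherwise $\Omega$ is cyclically separable by Proposition \ref{prop:cyclic}. Together with Lemma \ref{lem:cyclic} this proves (2). If moreover $\la$ is not a rectangle, then $w$ is separable by Propositions \ref{prop:general} and \ref{prop:four}, which proves (1).
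\end{proof}

\end{document}
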